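# Unique pattern selection in through-flow: nonlinear stability and the influence of boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pattern selection in absolutely unstable open flows is investigated analytically within the complex Ginzburg-Landau equation. Near the border to convective instability we prove that a single time periodic pattern attracts an explicit, large set of initial states, uniformly in the system length. The linear dispersion coefficient is arbitrary, the nonlinear one need only satisfy $|c_2|<\sqrt3$, and any absorbing inlet and outlet conditions are allowed. The frequency depends explicitly on the inlet and exponentially weakly on the outlet. Growth length and mean frequency are shown to be selected for all dispersion coefficients. For nearly equal coefficients, selection is proved at every through-flow rate inside the absolutely unstable regime.

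## I. INTRODUCTION

A closed pattern forming system usually supports a band of stable wave numbers, and its history decides among them. Simulations of convection rolls [1] and Taylor vortices [2] indicate that a through-flow removes this freedom when the basic state is absolutely unstable. Roth, Büchel, Lücke, Müller, Kamps, and Schmitz [3] studied this for six boundary conditions (BCs). They found a pattern that depends on the inlet but hardly on the outlet, and not on history or system length. They interpreted it as the ground state of a nonlinear eigenvalue problem for the Ginzburg-Landau equation (GLE). Their evidence for selection was numerical.

Later work concentrated on the border to convective instability. Couairon and Chomaz [4,5] derived scaling laws for growth length and frequency by matched asymptotics. Finite systems were studied in Refs. [6,7]. The closest rigorous results concern a moving parameter step, which acts like an inlet. Goh and Scheel [8] constructed a countable family of patterns near the border and expanded their frequencies. They assumed a generic invasion front, which they could establish when the dispersion coefficients $c_1,c_2$ are nearly equal. Goh and de Rijk [9] proved spectral stability near the border for nearly equal coefficients and $|c_1|<1/\sqrt2$. Selection from initial data has been proved for pushed pattern forming fronts in the FitzHugh-Nagumo system [10]. For the pulled fronts of the complex GLE, a recent review lists existence, stability, and selection as unknown [11].

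Here we prove selection for the nonlinear, time dependent GLE with through-flow. The scaling exponents are those of Refs. [4,8]. What is new is that the pattern is shown to be unique and to attract states far from it. Near the border this needs neither a small $c_1-c_2$ nor an assumption on fronts or spectra. For small $c_1-c_2$ it needs no proximity to the border.

Section II describes the system and the basic estimates. Section III states the selection properties. They are proved in Sec. IV near the border and in Sec. V for the whole absolutely unstable regime. The conclusion lists what remains open.

## II. THE SYSTEM

### A. Equations

With $d=1+ic_1$ and $g=1+ic_2$ the GLE reads

$$\tau_0(\partial_tA+v_g\partial_xA)=\mu(1+ic_0)A+\xi_0^2d\,\partial_x^2A-\gamma g|A|^2A. \tag{2.1}$$

The basic state is absolutely unstable for $\mu>\mu_c=\tau_0^2v_g^2/(4\xi_0^2|d|^2)$, i.e., for $V_g=2\sqrt{\mu_c/\mu}<2$. We set

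$$A=\frac{\xi_0\kappa}{\sqrt\gamma}\,e^{\bar d\kappa x-i\Omega_at}B,\qquad \kappa=\frac{\tau_0v_g}{2\xi_0^2|d|^2},\qquad \tau_0\Omega_a=-c_0\mu-c_1\mu_c .$$

Lengths are scaled by $1/\kappa$ and times by $\tau_0/(\xi_0\kappa)^2$. Then

$$\partial_tB=dB''+\varepsilon^2B-gN(B),\qquad N(B)=e^{2x}|B|^2B, \tag{2.2}$$

with $\varepsilon^2=|d|^2(4/V_g^2-1)$. The regime $0<V_g<2$ corresponds to $0<\varepsilon<\infty$, and its border lies at $\varepsilon=0$. The physical envelope is proportional to $e^x|B|$.

### B. Boundary conditions

The inlet is at $x=0$ and the outlet at $x=L\le\infty$. We impose

$$B(0)=\ell_0B'(0),\qquad B(L)=-\ell_LB'(L). \tag{2.3}$$

Each complex length $\ell$ either vanishes or is absorbing, $\operatorname{Re}(d/\ell)>0$. The GLE condition $A=0$ of Ref. [3] is $\ell=0$. A free outlet, $\partial_xA=0$, is $\ell_L=1/\bar d$.

Initial states have bounded $A$ and $B\in H^1$. It is standard that such solutions are global and smooth for $t>0$, and that $\sup|A|$ is bounded in terms of its initial value, independently of $L$. This follows from the local $L^2$ estimate and parabolic smoothing (cf. [12]).

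### C. Methods of investigation

We write $\langle u,v\rangle=\int u\bar v$ and $\|u\|^2=\langle u,u\rangle$. Let $H$ consist of the $H^1$ functions that vanish at ends with $\ell=0$. On $H$ we define

$$\mathcal A(u,v)=d\int u'\bar v'+\frac d{\ell_0}u(0)\bar v(0)+\frac d{\ell_L}u(L)\bar v(L),$$

omitting a boundary term if $\ell=0$ or the end is at infinity. We also use

$$K(u)=\operatorname{Re}\mathcal A(u,u),\qquad Q(u)=\int e^{2x}|u|^4 .$$

Note that $K$ controls $\|u'\|^2$ and both boundary values. Positive constants $C,c$ never depend on $L$. In Secs. II and IV they do not depend on $\varepsilon$ either.

Our main tool is the projection onto half a sine wave. For $3\le X\le L$ let $k=\pi/X$, and let $\phi=\phi_X$ equal $\sqrt{2/X}\sin kx$ on $[0,X]$ and zero beyond. Decompose $u=I\phi+\eta$ with $\eta\perp\phi$, and put

$$T^2=|\eta(0)|^2+|\eta(X)|^2+\int_X^L|\eta|^2 .$$

Then $\mathcal A(\phi,\phi)=dk^2$, and

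$$|\mathcal A(\eta,\phi)|+|\mathcal A(\phi,\eta)|\le Ck^{3/2}T, \tag{2.4}$$

$$K(\eta)\ge4k^2\|\eta\|^2-Ck^{3/2}T\|\eta\|, \tag{2.5}$$

$$T^2\le C\,[K(\eta)+Q(u)+e^{-2X}], \tag{2.6}$$

$$|\langle N(u),\phi\rangle|\le Ck^{3/2}e^{X/2}Q(u)^{3/4}. \tag{2.7}$$

Equation (2.4) is an integration by parts. For (2.5), subtract from $\eta$ its linear interpolant on $[0,X]$, which has norm at most $Ck^{-1/2}T$. This lowers $\|\eta'\|$, and the second Dirichlet eigenvalue is $4k^2$. For (2.6), use $\eta=u$ beyond $X$, the inequality $2|u|^2\le e^{2x}|u|^4+e^{-2x}$, and the trace inequality. The term $e^{-2X}$ is absent if $X=L$. Equation (2.7) is Hölder's inequality with $\phi\le Ck^{3/2}(X-x)$.

For $|c_2|<\sqrt3$, i.e., $|g|<2$, the cubic term is strongly monotone (cf. [13]):

$$\operatorname{Re}\{g\,[N(u+w)-N(u)]\,\bar w\}\ge c\,e^{2x}(|u|^2+|w|^2)|w|^2. \tag{2.8}$$

Indeed, with $u_t=u+tw$ the left side equals

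$$e^{2x}\int_0^1\operatorname{Re}\{g(2|u_t|^2|w|^2+u_t^2\bar w^2)\}\,dt\ge(2-|g|)\,e^{2x}|w|^2\int_0^1|u_t|^2dt .$$

## III. PATTERN SELECTION WITHIN THE GLE

### A. Eigenvalue problem

A pattern $B=e^{-i\omega t}b(x)$ has the physical frequency $\Omega=\Omega_a+\xi_0^2\kappa^2\omega/\tau_0$. It solves

$$db''+\lambda b=gN(b),\qquad\lambda=\varepsilon^2+i\omega, \tag{3.1}$$

with the BCs (2.3). We abbreviate $\Lambda=\lambda/d$ and $G=g/d$.

To an arbitrary state we assign a *growth length* $Y\ge3$ by

$$M=\|B\|^2=Y^3e^{-2Y}, \tag{3.2}$$

with $Y=3$ if $M$ is larger than the right side can be. For the patterns constructed below, $Y$ is within $O(1)$ of the place where the envelope becomes of order one. With $X=\min(Y,L)$ and $I=\langle B,\phi_X\rangle$, the number $f=|I|^2/M$ is the fraction of the state contained in the lowest sine mode.

### B. Selection near the border

Fix $c_1,c_2,\ell_0,\ell_L$ and an arbitrarily small $f_0\in(0,1/2]$. There are positive constants $X_0,\delta,C_0,\varepsilon_0$ such that the following holds for all $\varepsilon\le\varepsilon_0$ and $\pi/\varepsilon+C_0\le L\le\infty$. Call a state *admissible* if

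$$f\ge f_0,\qquad X_0\le X\le\delta\varepsilon^{-2}. \tag{3.3}$$

**(A) Arbitrary $c_1,c_2$.** Every solution either is admissible at some time or has $Y>(2-f_0)\pi/\varepsilon$ at all large times. In the first case

$$|Y-\pi/\varepsilon|\le C,\qquad1-f\le C\varepsilon \tag{3.4}$$

at large times, and the long time averages of $-d\arg I/dt$ lie within $C\varepsilon^3$ of $c_1\varepsilon^2$. There exists an admissible eigenfunction $b$.

**(B) Arbitrary $c_1$ and $|c_2|<\sqrt3$.** Every solution that is admissible at some time converges to this pattern. For some constant phase $\vartheta$,

$$\|B-e^{i\vartheta-i\omega t}b\|=O(e^{-\varepsilon^3t/4}). \tag{3.5}$$

Hence $b$ is, up to a phase, the only eigenfunction with $Y\le(2-f_0)\pi/\varepsilon$. Its frequency obeys

$$|\omega_L-\omega_\infty|\le C\varepsilon^3e^{-(L-\pi/\varepsilon)}, \tag{3.6}$$

$$\omega_\infty=c_1\varepsilon^2+\frac2\pi\left[(c_2-c_1)\Gamma-(1+c_1^2)\operatorname{Im}\ell_0\right]\varepsilon^3+o(\varepsilon^3). \tag{3.7}$$

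Here $\Gamma>0$ depends only on $c_1,c_2$, and $\Gamma=1$ for $c_1=c_2$. For $L=\infty$ the pattern approaches a plane wave downstream.

Condition (3.3) does not require closeness to the pattern, and it allows defects and large disturbances. For $L\le\delta\varepsilon^{-2}$ it also covers growth from arbitrarily weak perturbations with $f\ge f_0$. Statement (B) includes coefficients with $1+c_1c_2<0$, for which all plane waves are linearly unstable. The norm of $B$ discounts disturbances that are carried downstream.

### C. Selection at arbitrary through-flow

Let $\ell_0=\ell_L=0$ and consider the exponentially weighted energy (cf. [14])

$$\mathcal E(u)=\|u'\|^2-\varepsilon^2\|u\|^2+\tfrac12Q(u).$$

On the half line, let $\mathcal E_0<\mathcal E_1<0$ be its two lowest critical values (cf. Sec. V A).

**(C)** Fix any $\varepsilon>0$, any $c_1$, a level $\mathcal E_*\in(\mathcal E_0,\mathcal E_1)$, and a bound on the initial $\sup|A|$. There are $\Delta_0,L_0>0$ such that for $|c_2-c_1|\le\Delta_0$ and $L_0\le L<\infty$ there is an eigenfunction without interior zeros. Up to a phase, it attracts all such initial states with $\mathcal E\le\mathcal E_*$, at an exponential rate independent of $L$. The frequencies for two lengths $L<L_1$ differ by at most $Ce^{-L}$.

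## IV. PATTERN SELECTION NEAR THE BORDER FOR DIFFERENT BOUNDARY CONDITIONS

### A. Growth length

Write $B=I\phi_X+\eta$ with the time dependent $X\ge X_0$, and define

$$P=[K(B)+Q(B)]/M,\qquad D=[K(\eta)+Q(B)]/M .$$

Equations (2.2) and (3.2) give

$$\frac{d}{dt}\ln M=2(\varepsilon^2-P),\qquad|\dot X|\le2|P-\varepsilon^2|. \tag{4.1}$$

We denote by $\mathcal R$ any term bounded by $\nu D+C_\nu(k^3+\varepsilon^4)$, where $\nu$ can be made arbitrarily small by enlarging $X_0$.

By (2.6) and (3.2) we have $T^2\le CM(D+k^3)$ and $M\le X^3e^{-2X}$. After normalization by $M$, the error terms in (2.4), (2.5), and (2.7) are therefore at most $Ck^{3/4}(D+k^3)^{3/4}$. By Young's inequality this is of type $\mathcal R$. Thus

$$P=k^2f+D+\mathcal R,\qquad D\ge4k^2(1-f)+\mathcal R, \tag{4.2}$$

and in particular $P-k^2\ge\frac34D+\mathcal R$.

The projection evolves according to

$$\dot I=\varepsilon^2I-\mathcal A(B,\phi)-g\langle N(B),\phi\rangle+\dot X\langle\eta,\partial_X\phi\rangle .$$

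Let $f\ge f_0$. Since $\|\partial_X\phi\|\le Ck$, the last term divided by $I$ is at most $Ck\sqrt{1-f}\,(D+k^2+\varepsilon^2)$. This is again of type $\mathcal R$, because $k\varepsilon^2\sqrt{1-f}\le\nu k^2(1-f)+C_\nu\varepsilon^4$. Hence

$$\dot I/I=\varepsilon^2-dk^2+\mathcal R,\qquad\frac d{dt}\ln f=2(P-k^2)+\mathcal R. \tag{4.3}$$

We now fix $\nu$ small and put $\varrho=C(k^3+\varepsilon^4)$. Then (4.1)–(4.3) yield

$$\frac d{dt}\ln f\ge D-\varrho\ge3k^2(1-f)-2\varrho, \tag{4.4}$$

$$\frac d{dt}\ln M\le2(\varepsilon^2-k^2)+\varrho, \tag{4.5}$$

$$\frac d{dt}\ln(Mf^2)\ge2(\varepsilon^2-k^2)-\varrho. \tag{4.6}$$

Choose $X_0$ large and $\delta$ small so that $\varrho\le k^2/4$ for $X_0\le X\le2\delta\varepsilon^{-2}$. In this range $f$ cannot drop below $f_0$, by (4.4). Moreover, for a large constant $C_1$:

(i) By (4.5), $\ln M$ decreases at a rate bounded away from zero while $X\le\pi/\varepsilon-C_1$.

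(ii) By (4.6), $\ln(Mf^2)$ increases at such a rate while $X\ge\pi/\varepsilon+C_1$. During such a period $M$ loses at most a factor $f_0^2$, so $Y$ grows by at most a constant.

A solution with admissible initial state thus never leaves the range, and eventually $|Y-\pi/\varepsilon|\le C$. We take $C_0$ larger than this constant. Then (4.4) gives $1-f\le C\varepsilon$ at large times, and it bounds the time average of $D$ by $C\varepsilon^3$. The imaginary part of (4.3) gives the mean frequency.

Consider next a solution that is never admissible. If $Y\le X_0$, then

$$M\le CX_0^2K(B)+\tfrac12Q(B)+\tfrac14e^{-2X_0},$$

and the last term is at most $M/4$. So $P\ge c/X_0^2>2\varepsilon^2$. If $X_0\le Y\le(2-f_0)\pi/\varepsilon$, then $f<f_0$ and $k\ge\varepsilon/(2-f_0)$. As $4-3f_0>(2-f_0)^2$, Eq. (4.2) gives $P\ge(1+c)\varepsilon^2$. In both cases $M$ decays exponentially. Therefore $Y$ passes $(2-f_0)\pi/\varepsilon$ and does not return.

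### B. Existence of the eigenfunction

From now on $X=\pi/\varepsilon$, $k=\varepsilon$, and $\phi=\phi_X$ are fixed. Let $L$ first be finite. We seek $b=\alpha\phi+\eta$ with $\eta\in H$, $\eta\perp\phi$, and $\alpha=e^yX^{3/2}e^{-X}$. Here $y$ is clipped to an interval $[-y_0,y_0]$ to be chosen.

Given $(y,\eta)$, let $\lambda$ be the number $[\mathcal A(b,\phi)+g\langle N(b),\phi\rangle]/\alpha$, projected onto the disc $|\lambda-d\varepsilon^2|\le\varepsilon^2$. Let $\tilde y$ be the clipped value of $y+\varepsilon^2-\operatorname{Re}\lambda$. Let $\tilde\eta\perp\phi$ be the Lax-Milgram solution of

$$\mathcal A(\tilde\eta,v)=\lambda\langle\eta,v\rangle-\alpha\mathcal A(\phi,v)-g\langle N(b),v\rangle\quad\text{for all }v\in H,\ v\perp\phi .$$

The map $(y,\eta)\mapsto(\tilde y,\tilde\eta)$ is continuous and compact. Suppose that $\eta=t\tilde\eta$ with $0<t\le1$. Taking $v=\eta=b-\alpha\phi$ and using (2.4) and (2.7), we find

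$$K(\eta)+Q(b)\le2\varepsilon^2\|\eta\|^2+Ce^{-X}\left[T+e^{X/2}Q(b)^{3/4}\right].$$

Equation (2.5) implies

$$3\varepsilon^2\|\eta\|^2\le K(\eta)+C\varepsilon T^2. \tag{4.7}$$

With (2.6) and Young's inequality it follows that

$$K(\eta)+Q(b)+T^2+\varepsilon^2\|\eta\|^2\le Ce^{-2X}. \tag{4.8}$$

By Schaefer's theorem [15] the map has a fixed point. There (2.4), (2.7), and (4.8) give

$$\lambda=d\varepsilon^2+O(\varepsilon^3). \tag{4.9}$$

So the projection onto the disc is inactive, and $db''+\lambda b=gN(b)$. Also $Y=X-y+O(\varepsilon)$ and $f=1-O(\varepsilon)$.

It remains to show that $\operatorname{Re}\lambda=\varepsilon^2$. Apply (4.5) and (4.6) to $be^{-it\operatorname{Im}\lambda}$, with $\operatorname{Re}\lambda$ in place of $\varepsilon^2$. Since $M$ and $f$ are constant,

$$|\operatorname{Re}\lambda-\pi^2/Y^2|\le C\varepsilon^3,$$

with $C$ independent of $y_0$. For large $y_0$, the difference $\operatorname{Re}\lambda-\varepsilon^2$ thus has the sign of $y$ at $y=\pm y_0$. Neither end point can be fixed, so $\operatorname{Re}\lambda=\varepsilon^2$.

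For $L=\infty$ we pass to the limit of finite systems. This is possible by (4.8) and the tail bound $\int_x^L|b|^2\le Q(b)^{1/2}e^{-x}$. Statement (A) is proved.

### C. Lateral pattern profiles

We shift to $z=x-X\in[-X,L']$, where $L'=L-X$, and multiply all fields by $e^X$. Then $N(u)=e^{2z}|u|^2u$, the amplitude $\alpha$ is of order $\varepsilon^{-3/2}$, and the right side of (4.8) is a constant.

Upstream, $|\eta(z)|\le C(1+|z|^{1/2})$. Therefore

$$|b|\le C(1+|z|)\ \ (z\le0),\qquad|b|\ge c|z|-C\ \ (-X/2\le z\le0). \tag{4.10}$$

Downstream, test (3.1) with $\zeta^4b$, where the cutoff $\zeta$ rises from 0 at $z_1-1$ to 1 at $z_1\ge0$. This gives

$$\int\zeta^4(|b'|^2+e^{2z}|b|^4)\le C\int\zeta^2|b|^2\le Ce^{-z_1}\Big(\int\zeta^4e^{2z}|b|^4\Big)^{1/2}.$$

All three expressions are therefore $O(e^{-2z_1})$. Sobolev's inequality and (3.1) then yield

$$|b|+|b'|+|b''|\le Ce^{-z}\qquad(z\ge0). \tag{4.11}$$

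We also need a lower bound. The function $a=e^zb$ solves

$$a''-2a'+(1+\Lambda)a=G|a|^2a. \tag{4.12}$$

Both characteristic exponents at $a=0$ are close to 1. So if $(a,a')$ is small at one point, it stays small for all smaller $z$, uniformly in $\varepsilon$. But $|a(-R)|\ge e^{-R}$ for any large fixed $R$, by (4.10). Hence $|a|+|a'|\ge c$ on $[-R,L']$.

Since $a''$ is bounded there, every unit interval contains a subinterval of fixed length on which $|a|\ge c$. Poincaré's inequality on unit intervals gives

$$|u(z_1)|^2+\int_{z_1}^{L'}|u|^2\le C\int_{z_1}^{L'}\left(|u'|^2+|a|^2|u|^2\right) \tag{4.13}$$

for all $u\in H^1$ and $-R\le z_1\le L'-1$.

### D. Independence of history

Let $|c_2|<\sqrt3$. We work in the frame rotating with $\omega$, where the equation reads

$$\langle\partial_tB,v\rangle=\mathcal F(B)[v]:=-\mathcal A(B,v)+\lambda\langle B,v\rangle-g\langle N(B),v\rangle .$$

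The slowest motion is a displacement of the flank of the pattern. Without boundaries, $b(z)\mapsto e^sb(z+s)$ would be a symmetry. We therefore compare $B$ with the stretched profiles

$$b_s(z)=e^sb\big(z+s\chi(z)\big),\qquad\chi=\begin{cases}1+z/X,&z\le0,\\1-z/L',&z\ge0.\end{cases}$$

Here $|s|\le S$, with a constant $S$ to be fixed by (3.4). The parameter $\sigma=1/X+1/L'$ is as small as we wish if $C_0$ is large and $\varepsilon_0$ small. The size bounds on $b$ and (4.13) carry over to $b_s$.

On either side of $z=0$, with $J=1+s\chi'$, one has exactly

$$db_s''+\lambda b_s-gN(b_s)=-\lambda(J^2-1)b_s+g\left(J^2e^{2s(\chi-1)}-1\right)N(b_s).$$

By (4.10) and (4.11), the last term is $O(\sigma|s|e^{-|z|/2})$. So is the error made by using the upstream value of $J$ everywhere in the first term on the right. The jump of $b_s'$ at $z=0$ and the mismatch in the BCs are $O(\sigma|s|)$. Consequently

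$$\mathcal F(b_s)[v]=-\lambda_s\langle b_s,v\rangle+O(\sigma|s|\,[v]),\qquad\lambda_s=\lambda\left[(1+s/X)^2-1\right], \tag{4.14}$$

where

$$[v]=|v(-X)|+|v(0)|+|v(L')|+\int e^{-|z|/2}|v| .$$

Note that $\operatorname{Re}\lambda_s=(2/\pi)\varepsilon^3s\,[1+O(\varepsilon)]$ and $[\phi]\le C\varepsilon^{3/2}$.

From (4.8) we have $\|\partial_sb_s-b_s\|\le C\|b'\|\le C\varepsilon\alpha$. Thus $I(s)=\langle b_s,\phi\rangle$ satisfies

$$I(s)=e^s\alpha[1+O(\varepsilon)],\qquad\partial_sI=I[1+O(\varepsilon)].$$

The parts of $b_s$ and $\partial_sb_s$ orthogonal to $\phi$ have norm at most $C/\varepsilon$.

Now let $B$ obey (3.4). Then $|\langle B,\phi\rangle|$ is comparable to $\alpha$, and the orthogonal part of $B$ has norm at most $C/\varepsilon$. For a suitable constant $S$ there is therefore a unique decomposition, with a new remainder $\eta$,

$$B=e^{i\vartheta(t)}\big(b_{s(t)}+\eta\big),\qquad\eta\perp\phi,\quad|s|\le S,\quad\|\eta\|\le C/\varepsilon .$$

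Its evolution is, in weak form,

$$\dot s\,\partial_sb_s+i\dot\vartheta(b_s+\eta)+\partial_t\eta=\mathcal F(b_s)-\mathcal A(\eta,\cdot)+\lambda\eta-g[N(b_s+\eta)-N(b_s)]. \tag{4.15}$$

We measure dissipation by

$$\mathcal D=K(\eta)+\int e^{2z}(|b_s|^2+|\eta|^2)|\eta|^2 .$$

Equations (4.13) and (4.7) show that $T^2+[\eta]^2+\varepsilon^2\|\eta\|^2\le C\mathcal D$.

First test (4.15) with $\phi$. By Hölder's inequality the cubic difference contributes at most $C\varepsilon^{3/2}(\mathcal D^{1/2}+\mathcal D^{3/4})$. Division by $I(s)$ gives

$$\dot s\,[1+O(\varepsilon)]+i\dot\vartheta=-\lambda_s+O\!\left(\varepsilon^3(\sigma|s|+\mathcal D^{1/2}+\mathcal D^{3/4})\right). \tag{4.16}$$

We multiply the real part by $2s$ and use $|s|\mathcal D^{3/4}\le\nu s^4+C_\nu\mathcal D$ with $|s|\le S$. Since $4/\pi>1$,

$$\frac d{dt}s^2\le-\varepsilon^3s^2+C\varepsilon^3\mathcal D. \tag{4.17}$$

Next test (4.15) with $\eta$ and take the real part. By (2.8) and (4.7), the last three terms contribute at most $-c\mathcal D$. Hence

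$$\frac12\frac d{dt}\|\eta\|^2\le-c\mathcal D+C\sigma|s|\mathcal D^{1/2}+\frac C\varepsilon\left(|\lambda_s|+|\dot s|+|\dot\vartheta|\right)\|\eta\| .$$

We have $\varepsilon\|\eta\|\le C\min(1,\mathcal D^{1/2})\le C\mathcal D^{1/4}$. By (4.16), the last term is thus at most $C\varepsilon(|s|\mathcal D^{1/2}+\mathcal D)$. So

$$\frac d{dt}\|\eta\|^2\le-c\mathcal D+C\sigma^2s^2. \tag{4.18}$$

Let $\mathcal V=s^2+C_2\varepsilon^3\|\eta\|^2$. Choosing first $C_2$ large and then $\sigma$ small, we obtain

$$\dot{\mathcal V}\le-\tfrac12\varepsilon^3s^2-\varepsilon^3\mathcal D\le-\tfrac12\varepsilon^3\mathcal V .$$

Thus $s^2$, $\|\eta\|^2$, and $\int_t^{t+1}\mathcal D$ are $O(e^{-\varepsilon^3t/2})$. By (4.16), $\vartheta$ converges like $e^{-\varepsilon^3t/4}$. This proves (3.5). Uniqueness follows, because by (A) any eigenfunction with $Y\le(2-f_0)\pi/\varepsilon$ is admissible.

### E. Selected frequency eigenvalues

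We first compare a finite system with the semi-infinite one. Cut off the semi-infinite pattern smoothly on $[L'-1,L']$. By (4.11), it then solves the finite problem up to a forcing $O(e^{-L'})$ supported on that interval. The forcing does not enter (4.16), and it adds $Ce^{-2L'}$ to (4.18).

For this state $s$ and $\eta$ are constant, and $\dot\vartheta=\omega_L-\omega_\infty$. Equations (4.17) and (4.18) give $s^2+\mathcal D\le Ce^{-2L'}$. Then (4.16) gives (3.6).

Now let $L=\infty$. The solution of $\psi''+\Lambda\psi=0$ obeying the inlet condition is

$$\psi=\frac{\sin\sqrt\Lambda(Z-z)}{\sqrt\Lambda},\qquad Z=\frac\pi{\sqrt\Lambda}-X-\frac{\arctan(\ell_0\sqrt\Lambda)}{\sqrt\Lambda}.$$

By (4.9), $Z$ is bounded and $|\psi|\le C(1+|z|)$ for $z\le0$. Solving for $\Lambda$ gives

$$\lambda=d\varepsilon^2-\frac2\pi d(Z+\ell_0)\varepsilon^3+O(\varepsilon^4).$$

Since $\operatorname{Re}\lambda=\varepsilon^2$, the number $d(Z+\ell_0)$ is imaginary up to $O(\varepsilon)$. Therefore

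$$\omega=c_1\varepsilon^2-\frac2\pi|d|^2\operatorname{Im}(Z+\ell_0)\,\varepsilon^3+O(\varepsilon^4). \tag{4.19}$$

Along a subsequence $\varepsilon\to0$, the number $Z$ converges and $b\to U$ locally in $C^1$, with $U''=GN(U)$ on the whole line. The Wronskian identity

$$b'\psi-b\psi'=G\int_{-X}^zN(b)\psi$$

passes to the limit by (4.10). It shows that $U=\beta(Z-z)$ up to exponentially small terms as $z\to-\infty$. The lower bound in (4.10) gives $\beta\ne0$. This is the genericity property that is a hypothesis in Ref. [8].

Integrating $(\operatorname{Im}U'\bar U)'=\operatorname{Im}G\;e^{2z}|U|^4$ over the line, we find

$$-|d|^2\operatorname{Im}Z=(c_2-c_1)\Gamma,\qquad\Gamma=Q(U)/|\beta|^2>0. \tag{4.20}$$

The number $\Gamma$ depends neither on the subsequence nor on $\ell_0$. Indeed, it is invariant under the symmetry $U\mapsto e^{s+i\vartheta}U(z+s)$, which lets us normalize $\beta=1$. The difference $w$ of two normalized limits is bounded upstream, and $w'$ decays exponentially in both directions. Testing the equation for $w$ with $w$ and using (2.8) gives $w=0$.

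Equations (4.19) and (4.20) prove (3.7). For $c_1=c_2$, multiplying $U''=N(U)$ by $\bar U'$ and integrating gives $Q(U)=|\beta|^2$, i.e., $\Gamma=1$.

### F. Phase relations in the bulk

Let $L=\infty$ and suppose that $a(z_2)=e^{i\vartheta}a(z_1)$ for some $z_1,z_2\ge0$. Then $b(z)$ and $e^{z_2-z_1-i\vartheta}b(z+z_2-z_1)$ both solve (3.1) on $z>z_1$, and they agree at $z_1$. By (2.8), their difference obeys

$$\int_{z_1}^\infty\left(|w'|^2+c|a|^2|w|^2\right)\le\varepsilon^2\int_{z_1}^\infty|w|^2 .$$

By (4.13), $w=0$. So $a'(z_2)=e^{i\vartheta}a'(z_1)$.

Since $|a|+|a'|\ge c$, it follows that $a$ has no zero on $z\ge0$. It also follows that $a'/a$ is a function of $|a|$. Thus $|a|$ is monotone and has a positive limit $R_b$. Every limit of translates of $a$ solves (4.12) with constant modulus. It is therefore a plane wave $R_be^{iqz}$, up to a phase, with $2q=\operatorname{Im}(\Lambda-GR_b^2)$. This completes the proof of (B).

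## V. PATTERN SELECTION IN THE WHOLE ABSOLUTELY UNSTABLE REGIME

Here $\varepsilon$ and $c_1$ are fixed, and constants may depend on them. We put $\Delta=c_2-c_1$, so that $G=G_r+iG_i=1+O(\Delta)$.

### A. The real problem

We recall the phase plane picture on the half line (cf. [5]). A nonzero critical point $r$ of $\mathcal E$ is real up to a phase. The function $a=e^xr$ is bounded, by the argument for (4.11), and solves

$$a''-2a'+a_*^2a=a^3,\qquad a_*^2=1+\varepsilon^2 .$$

The quantity $a'^2/2+a_*^2a^2/2-a^4/4$ increases with $x$, so $a\to\pm a_*$. Up to sign, $a$ is thus the orbit that spirals out of 0 into the saddle $a_*$, with the inlet placed at one of its zeros.

Testing the equation for $r$ with $r$ and with $r'$ gives $\mathcal E=-Q/2=-a'(0)^2/2$. The energies are therefore strictly ordered by the number of zeros. The lowest, $\mathcal E_0$, belongs to the positive solution $r_0$. The next is $\mathcal E_1$.

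### B. The eigenfunction

Write $b=re^{i\int q}$ and $\rho=e^{2x}r^2$. With $\omega=c_1\varepsilon^2+\Delta m$, Eq. (3.1) becomes

$$r''+Vr=G_r\rho r,\qquad V=\varepsilon^2+(G_r-1)m-q^2, \tag{5.1}$$

$$(r^2q)'=G_i(\rho-m)r^2. \tag{5.2}$$

Take a continuous $q$ with $|q|\le q_0$ small, and $0\le m\le2a_*^2$. For large $L$, minimization gives a positive Dirichlet solution $r$ of (5.1).

Let $\tilde V=V+(1-G_r)\rho$, and let $\tilde{\mathcal E}$ be the energy with $\tilde V$ in place of $\varepsilon^2$. We use the splitting of Lassoued and Mironescu [16],

$$\tilde{\mathcal E}(r\psi)-\tilde{\mathcal E}(r)=E(\psi):=\int r^2\left[|\psi'|^2+\tfrac12\rho(1-|\psi|^2)^2\right]. \tag{5.3}$$

The same identity, with $V$ and $G_r\rho$ in place of $\tilde V$ and $\rho$, shows that the positive solution is unique. It is therefore continuous in $(q,m)$.

The function $a=e^xr$ solves $a''-2a'+(1+V)a=G_ra^3$. By the maximum principle, $\rho\le\sup(1+V)/G_r\le2a_*^2$. As $q_0,\Delta\to0$ and $L\to\infty$, we have $r\to r_0$ locally in $C^1$. The limit is nonzero because the minimal energy stays below a negative constant.

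Given a small $\nu$, we can thus fix $R$ such that $a(R)^2$ and all values of $(1+V)/G_r$ lie within $\nu$ of $a_*^2$. At an interior minimum of $a$ one has $G_ra^2\ge1+V$. So wherever $a'>0$ beyond $R$, we have $|a^2-a_*^2|\le\nu$ and $a''\ge2a'-C\nu$. If $a'$ exceeded $C\nu$ there, it would keep growing, contrary to $a(L)=0$. Hence

$$r'/r\le-3/4\ \ (x\ge R),\qquad cx\le r\le Cx\ \ (x\le R+1). \tag{5.4}$$

Now define

$$\tilde m=\frac{\int\rho r^2}{\int r^2},\qquad\tilde q=\frac{G_i}{r^2}\int_0^x(\rho-\tilde m)r^2=-\frac{G_i}{r^2}\int_x^L(\rho-\tilde m)r^2 .$$

Using the first form for $x\le R$ and the second for $x\ge R$, Eq. (5.4) gives $|\tilde q|\le C|\Delta|$. For fixed $L$ the derivative $\tilde q'$ is bounded as well, since $r$ has simple zeros at the ends. For small $\Delta$, Schauder's theorem [15] gives a fixed point of $(q,m)\mapsto(\tilde q,\tilde m)$. This is the eigenfunction, and $|q|\le C|\Delta|$.

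### C. Independence of history and length

Put $B=e^{-i\omega t}b\psi$ and $\|v\|_r=\|rv\|$. Then

$$\partial_t\psi=dF+2idq\psi'+i\Delta\rho(1-|\psi|^2)\psi, \tag{5.5}$$

$$F=r^{-2}(r^2\psi')'+\rho(1-|\psi|^2)\psi .$$

The last two terms of (5.5) have $\|\cdot\|_r$ norm at most $C|\Delta|E^{1/2}$, because $\rho|\psi|^2=e^{2x}|B|^2$ is bounded. So

$$\dot E=-2\operatorname{Re}\int r^2\bar F\,\partial_t\psi\le-2\|F\|_r^2+C|\Delta|\,\|F\|_rE^{1/2}. \tag{5.6}$$

Fix $E_*$ with $\mathcal E_*-\mathcal E_0<E_*<\mathcal E_1-\mathcal E_0$. We claim that for small $\Delta$ and large $L$,

$$\|F\|_r^2\ge cE\qquad\text{whenever }E\le E_*. \tag{5.7}$$

Let $\chi$ rise from 0 at $R$ to 1 at $R+1$. Integration by parts gives

$$2\operatorname{Re}\int r^2\chi F\bar\psi'=\int r^2\left[\Big(2\chi\frac{r'}r-\chi'\Big)|\psi'|^2+\Big(\chi'+2\chi+4\chi\frac{r'}r\Big)\frac\rho2(1-|\psi|^2)^2\right].$$

By (5.4), both coefficients of $\chi$ are at most $-1$. If $E_{\rm loc}$ denotes the part of $E$ from $x\le R+1$, it follows that

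$$E\le CE_{\rm loc}+C\|F\|_r^2. \tag{5.8}$$

Thus the energy cannot hide far downstream.

Suppose (5.7) fails. Then there is a sequence with $\Delta\to0$, $L\to\infty$, $0<E\le E_*$, and $\|F\|_r^2/E\to0$. The functions $u=r\psi$ satisfy

$$u''+\tilde Vu-N(u)=rF,$$

and $\tilde V\to\varepsilon^2$ uniformly. By (5.3) they are bounded in $H^1$, hence locally in $H^2$. A subsequence converges locally in $C^1$ to a critical point of $\mathcal E$. By Fatou's lemma its energy is at most $\mathcal E_0+E_*<\mathcal E_1$, so it is $r_0$ up to a phase. Therefore $E_{\rm loc}\to0$, and $E\to0$ by (5.8).

Choose phases so that $\psi(1)>0$, and put $v=(u-r)/\sqrt E$. From (5.3) and (5.4),

$$|\psi(x)-1|\le C\sqrt E\,(1+x^{-1/2})$$

on bounded intervals. So $v$ is locally bounded, and its equation bounds it locally in $H^2$. A subsequence converges locally in $C^1$ to $r_0w$, where

$$(r_0^2w')'=2e^{2x}r_0^4\operatorname{Re}w,\qquad r_0^2w'|_{x=0}=0,\qquad\int r_0^2|w'|^2\le1,\qquad\operatorname{Im}w(1)=0 .$$

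Clearly $\operatorname{Im}w=0$. If $w(0)\ne0$, then $r_0^2|w'|$ increases, which contradicts the integral bound because $\int^\infty r_0^{-2}=\infty$. Hence $w=0$ and $E_{\rm loc}/E\to0$. This contradicts (5.8) and proves (5.7).

For an initial state with $\mathcal E\le\mathcal E_*$, Eq. (5.3) gives $E=\mathcal E-\mathcal E_0+o(1)<E_*$. The error is uniform as $\Delta\to0$ and $L\to\infty$. For small $\Delta$, Eqs. (5.5)–(5.7) then imply

$$\dot E\le-\|F\|_r^2\le-cE,\qquad\|\partial_t\psi\|_r\le C\|F\|_r .$$

So $\int_t^{t+1}\|\partial_t\psi\|_r$ decays exponentially. Therefore $\psi$ converges exponentially to a limit with $E=0$, i.e., to a constant phase factor.

Finally, take the pattern for length $L$, cut it off smoothly on $[L-2,L-1]$, and insert it into the system of length $L_1>L$. Its energy is $\mathcal E_0+o(1)$, and it solves (5.5) up to a forcing of norm $Ce^{-L}$. Since $E$ is constant for this state, the forced version of (5.6) gives $\|F\|_r\le Ce^{-L}$. Then $\|\partial_t\psi\|_r\le Ce^{-L}$, which means $|\omega_L-\omega_{L_1}|\le Ce^{-L}$. This proves (C).

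## VI. CONCLUSION

We have shown within the GLE that through-flow selects one pattern from large, explicit sets of initial states, with estimates uniform in the system length. Near the border to convective instability this holds for all $c_1$ and $|c_2|<\sqrt3$. The selected eigenfunction is a ground state in a precise sense: every other eigenfunction has a growth length almost twice as large or larger. The inlet enters the frequency through $\operatorname{Im}\ell_0$ at order $(2-V_g)^{3/2}$, while the outlet has an exponentially small effect. Away from the border, selection holds at every $V_g$ when $c_1-c_2$ is small enough.

Several questions remain. Other eigenfunctions exist, so not every initial state can be attracted, and we have not proved that almost every one is. The constants $\varepsilon_0$ and $\Delta_0$ were not evaluated, so we do not claim to cover the particular parameter values simulated in Ref. [3]. Nor do the proofs apply to the Navier-Stokes equations, where the BCs on velocity and temperature need not reduce to the form (2.3).
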